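\documentclass[10pt]{amsart}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\E}{{\mathrm e}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\Lie}{\operatorname{\mathsf{L}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\w}{\wedge}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesically reversible Finsler spheres]
      {An elementary approach to\\
       geodesically reversible Finsler $2$-spheres\\
       of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Finsler metric is \emph{geodesically reversible} when its geodesics,
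traced backwards, are geodesics up to parametrization. Bryant deduced
from a twistor theorem of LeBrun and Mason that such a metric on the
$2$-sphere is projectively flat if its flag curvature is constant.

This note gives an elementary proof. A Riemannian metric of constant
curvature with the same geodesics is written down explicitly. The only
analytic tool needed is Wirtinger's inequality on the circle.

The same formula shows, without any classification, that a reversible
Finsler metric of constant flag curvature on the $2$-sphere is Riemannian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The aim of this note is to give a short proof of two theorems of
Bryant~\cite{Br06} about a Finsler metric~$F$ of constant flag curvature
on the $2$-sphere: If $F$ is geodesically reversible, then it is
projectively flat, and if $F$ is reversible, then it is Riemannian.

Bryant's proof constructs a projective structure with closed geodesics on
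the space of unoriented geodesics of~$F$. That structure is flat by a
theorem of LeBrun and Mason~\cite{LM}, which rests on a twistor
construction and on the uniqueness of the complex structure
of~$\bbC\bbP^2$. Duality of path geometries then gives the first theorem,
and the classification in~\cite{Br97} gives the second. Kim and
Min~\cite{KM} later proved the second theorem in all dimensions, but I know
of no other proof of the first.

None of these results is used here. Normalize the curvature to be~$1$ and
let $\check F(v)=F(-v)$. It turns out that $F-\check F=\d f$ for a
function~$f$ with $|f|<\pi/2$. I show that
\be\label{eq: intro}
R=\frac{\sqrt{F\check F}}{\kappa\,\cos f}
\ee
is the norm of a Riemannian metric of curvature~$1$ with the same geodesics
as~$F$. Here $\kappa$ is the factor, constant along each geodesic, that gives
$R$-length~$\pi$ to segments of $F$-length~$\pi$. Both theorems follow at once.

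Several of the ingredients are known. The exactness of $F-\check F$ is due to
\'Alvarez Paiva~\cite{AP13,AP21}, who proved it for all geodesically
reversible Zoll metrics by means of the Brunn--Minkowski inequality. (This
does not by itself reduce the first theorem to the second, since
$\frac12(F+\check F)$ need not have constant curvature.) The differential
equation relating two metrics of constant curvature with the same geodesics
appears in Shen~\cite{Sh99}. The last step compares the Holmes--Thompson and
Busemann volumes, as in Dur\'an~\cite{Du}. I take this strategy from the
work of Kim, Yim, and Min~\cite{KY,KM} on the reversible case; it has a
Riemannian forerunner in Green's theorem~\cite{Gr}. What seems to be new is
the formula~\eqref{eq: intro}, the proof that the geodesics of~$F$ are
extremals of~$R$, and a form of the volume argument that does not require
$R$ to be convex.

All of these steps are proved below. From Finsler geometry I assume only
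Cartan's structure equations~\cite{Ca} and textbook facts about geodesics
and the exponential map~\cite{BCS}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Structure equations}\label{sec: StrEqs}

Throughout, $M$ is an oriented $2$-sphere and $F$ is a smooth, strongly
convex, not necessarily reversible Finsler metric on~$M$ of constant flag
curvature~$K$. If $K\le0$, the Cartan--Hadamard theorem would make the
exponential map a covering of~$M$ by a plane. Thus, after scaling, $K\equiv1$.

\subsection{Cartan's coframing}
Let $\varpi:\Sigma\to M$ be the bundle of $F$-unit vectors. Like the unit
bundle of any oriented Finsler surface, it carries a
coframing~$(\omega_1,\omega_2,\omega_3)$ satisfying
\be\label{eq: Cartan}
\begin{aligned}
\d\omega_1&=\omega_3\w\omega_2,\\
\d\omega_2&=\omega_1\w\omega_3+I\,\omega_3\w\omega_2,\\
\d\omega_3&=-K\,\omega_1\w\omega_2+J\,\omega_3\w\omega_2
\end{aligned}
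\ee
for certain functions $I$ and~$J$. In the dual framing~$(X_1,X_2,X_3)$, the
field~$X_1$ generates the geodesic flow~$\Psi_t$, the field~$X_3$ is tangent to
the fibers of~$\varpi$, and $(X_1,X_2)$ projects to a positive basis.
Orient~$\Sigma$ by $\Omega=\omega_1\w\omega_2\w\omega_3$ and put
$\vol(\Sigma)=\int_\Sigma\Omega$.

For a function $g$ on~$\Sigma$, write $g'=X_1g$ and $g_t=g\circ\Psi_t$.
Since $K\equiv1$, the equations~\eqref{eq: Cartan} give the commutation rules
\be\label{eq: commute}
X_3(g')=(X_3g)'+X_2g,\qquad X_2(g')=(X_2g)'-X_3g.
\ee
They also give $\Lie_{X_1}\omega_1=0$, $\Lie_{X_1}\omega_2=\omega_3$, and
$\Lie_{X_1}\omega_3=-K\omega_2$. Hence $\Psi_t$ preserves $\omega_1$
and~$\Omega$, while
\be\label{eq: rotate}
\Psi_t^*(\omega_2+\iC\,\omega_3)=\E^{-\iC t}(\omega_2+\iC\,\omega_3).
\ee
In particular, $\Psi_\pi$ preserves~$X_1$ and reverses $X_2$ and~$X_3$.

\subsection{Polar coordinates}
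The next fact, and its proof, are familiar from~\cite{Sh96,Br06}.

\begin{proposition}[Polar coordinates]\label{prop: polar}
The map $\Psi_\pi$ is the derivative of a diffeomorphism~$\alpha$ of~$M$.
For each $p\in M$, one has $\alpha(p)\ne p$, and the map
$(u,t)\mapsto\varpi(\Psi_tu)$ is a diffeomorphism from
$\Sigma_p\times(0,\pi)$ onto $M\setminus\{p,\alpha(p)\}$.
\end{proposition}

\begin{proof}
Since $\Psi_\pi$ reverses~$X_3$, it permutes the fibers and so covers a
diffeomorphism~$\alpha$. Since it preserves~$X_1$, and $X_1(u)$ projects
to~$u$, it is the derivative of~$\alpha$.

By~\eqref{eq: rotate}, the map $(u,t)\mapsto\Psi_tu$ on
$\Sigma_p\times[0,\pi]$ pulls $\omega_1\w\omega_2$ back to
\be\label{eq: jacobian}
\sin t\,\,\d t\w\omega_3.
\ee
Its projection to~$M$ is therefore a local diffeomorphism for $0<t<\pi$, and
it sends the two boundary circles to $p$ and~$\alpha(p)$. Collapsing each of
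these circles to a point yields a map $S^2\to M$. Near the two poles, this
is the exponential map at~$p$ and the backward exponential map
at~$\alpha(p)$, so it is a local homeomorphism there too. It is thus a
covering map, and hence a homeomorphism.
\end{proof}

\subsection{Lagrangians}
By a \emph{Lagrangian} I mean a smooth function~$L$ on the nonzero tangent
vectors of~$M$ that is positively homogeneous of degree~$1$. It need be
neither positive nor convex. It is \emph{even} if $L(-v)=L(v)$ and \emph{odd}
if $L(-v)=-L(v)$. The same letter will denote the restriction of~$L$
to~$\Sigma$, which determines~$L$. Thus $F=1$ on~$\Sigma$.

Let $\mu$ be a positive area form on~$M$, and take local coordinates in which
$\mu=\d x^1\w\d x^2$. Let $\theta$ be the polar angle in the tangent planes,
and set
\begin{gather*}
H=H_L=L(\cos\theta\,\partial_1+\sin\theta\,\partial_2),\\
e_1=\cos\theta\,\d x^1+\sin\theta\,\d x^2,\qquad
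e_2=-\sin\theta\,\d x^1+\cos\theta\,\d x^2.
\end{gather*}
Then $\omega_2=a\,e_2$ for some function $a>0$. The \emph{Hilbert form}
$\omega_L=(\partial L/\partial v^i)\,\d x^i$ of~$L$ is $He_1+H_\theta e_2$,
so that
\be\label{eq: dHilbertcoords}
\d\omega_L\equiv(H+H_{\theta\theta})\,\d\theta\w e_2\mod\mu.
\ee
Thus $\omega_L$ is a combination of $\omega_1$ and~$\omega_2$ that satisfies
$\omega_L(X_1)=L$ and $\d\omega_L\w\omega_2=0$. By~\eqref{eq: Cartan}, this forces
$\omega_L=L\,\omega_1+(X_3L)\,\omega_2$. In particular $\omega_F=\omega_1$.
Differentiating gives
\be\label{eq: dHilbert}
\d\omega_L=E(L)\,\omega_1\w\omega_2+D(L)\,\omega_3\w\omega_2,
\ee
where
\[
E(L)=(X_3L)'-X_2L,\qquad D(L)=X_3X_3L+I\,X_3L+L.
\]
The equation $E(L)=0$ says that $\d\omega_L(X_1,\cdot)=0$, which is the
Euler--Lagrange equation of~$L$ along the geodesics of~$F$. So a Finsler
metric~$L$ has the same oriented geodesics as~$F$ if and only if $E(L)=0$.

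Computing $\omega_L\w\d\omega_L$ from both \eqref{eq: dHilbertcoords}
and~\eqref{eq: dHilbert} gives
$L\,D(L)\,\Omega=H(H+H_{\theta\theta})\,\mu\w\d\theta$. Hence
\be\label{eq: HT}
\int_\Sigma L\,D(L)\,\Omega
=\int_M\Bigl(\int_0^{2\pi}(H^2-H_\theta^2)\,\d\theta\Bigr)\mu.
\ee
Similarly, computing $\omega_2\w\d\omega_2$ in two ways gives
$\Omega=a^2\mu\w\d\theta$. Define $h>0$ on~$\Sigma$ by
$\varpi^*\mu=h\,\omega_1\w\omega_2$. Then $h=1/(aH_F)$ and $H_L=L\,H_F$, so
for positive~$L$,
\be\label{eq: BH}
\int_\Sigma h^2L^{-2}\,\Omega
=\int_M\Bigl(\int_0^{2\pi}H^{-2}\,\d\theta\Bigr)\mu.
\ee

\begin{proposition}[An integral formula]\label{prop: integral}
If $E(L)=0$ and $\frac1\pi\int_0^\pi L_t\,\d t$ is a constant~$c$
on~$\Sigma$, then $\int_\Sigma L\,D(L)\,\Omega=c^2\vol(\Sigma)$.
\end{proposition}

\begin{proof}
By~\eqref{eq: dHilbert}, the form $D(L)\,\d\omega_1$ is closed, so $D(L)'=0$.
Averaging over the flow therefore gives
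$\int L\,D(L)\,\Omega=c\int D(L)\,\Omega$. By Stokes' theorem,
$\int\omega_1\w\d\omega_L=\int\omega_L\w\d\omega_1$, that is,
$\int D(L)\,\Omega=\int L\,\Omega$. Averaging again shows that this last
integral is $c\vol(\Sigma)$.
\end{proof}

\begin{remark}[Wirtinger's inequality]
A smooth function $Z:\bbR\to\bbC$ with $Z(\theta+\pi)=-Z(\theta)$ has only
odd Fourier modes. Consequently,
\be\label{eq: Wirtinger}
\int_0^{2\pi}\bigl(|Z|^2-|Z_\theta|^2\bigr)\,\d\theta\le0,
\ee
with equality only when $Z$ is a linear combination of $\cos\theta$
and~$\sin\theta$.
\end{remark}

\section{Changes of parameter}\label{sec: Parameter}

A positive Lagrangian assigns a new parameter to each geodesic. This section
concerns the parameters in which the curvature is still~$1$.

\subsection{Admissible Lagrangians}

\begin{definition}[Admissibility]
A positive Lagrangian~$L$ is \emph{admissible} if the function
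$\phi=L^{-1/2}$ on~$\Sigma$ satisfies
\be\label{eq: admissible}
\phi''+\phi=\phi^{-3}.
\ee
\end{definition}

\begin{proposition}[Curvature, cf.~\cite{Sh99}]\label{prop: curvature}
A Finsler metric~$L$ with $E(L)=0$ is admissible if and only if its flag
curvature~$K_L$ is identically~$1$.
\end{proposition}

\begin{proof}
Identify the unit bundle of~$L$ with~$\Sigma$ by radial projection. The
geodesic field of~$L$ is then~$\phi^2X_1$, and the second form of its
coframing is $b\,\omega_2$ for some $b>0$. On $1$-forms that annihilate~$X_1$,
the Lie derivative along $\phi^2X_1$ is $\phi^2\Lie_{X_1}$. So the structure
equations of~$L$ give
\[
\phi^2\Lie_{X_1}\bigl(\phi^2(b'\omega_2+b\,\omega_3)\bigr)=-K_L\,b\,\omega_2.
\]
The $\omega_3$-component says that $(b\phi)'=0$. The $\omega_2$-component
is $(\phi^2b')'-\phi^2b=-K_L\,b\,\phi^{-2}$, which then reduces to
$\phi''+\phi=K_L\,\phi^{-3}$.
\end{proof}

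Along an orbit $t\mapsto\Psi_tu$, functions on~$\Sigma$ become functions
of~$t$. Call such a function \emph{linear} or \emph{quadratic} if it is a
linear or quadratic form in $(\cos t,\sin t)$.

\begin{proposition}[Behavior along a geodesic]\label{prop: along}
Let $L=\phi^{-2}$ be a positive Lagrangian and, along an orbit, let
$s(t)=\int_0^tL$. The following are equivalent:
\begin{enumerate}
\item $\phi$ satisfies~\eqref{eq: admissible} along the orbit;
\item $\phi\,\E^{\iC s}$ is linear;
\item $1/L$ is quadratic and $s(\pi)=\pi$.
\end{enumerate}
In particular, an admissible~$L$ satisfies $L_\pi=L$.
\end{proposition}

\begin{proof}
Since $s'=\phi^{-2}$, one has
$(\phi\,\E^{\iC s})''+\phi\,\E^{\iC s}=(\phi''+\phi-\phi^{-3})\,\E^{\iC s}$.
Thus (1) and (2) are equivalent.

Given (2), the function $1/L=|\phi\,\E^{\iC s}|^2$ is quadratic. Also,
$\phi\sin s$ is a nonzero multiple of $\sin t$, so the increasing
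function~$s$ first reaches~$\pi$ at $t=\pi$.

Given (3), write the positive definite form $1/L$ as $|\ell|^2$, where
$\ell$ is the image of $\E^{\iC t}$ under an orientation-preserving
real-linear automorphism of~$\bbC$. Then $\arg\ell$ increases by~$\pi$ on
$[0,\pi]$, and its derivative is $W/|\ell|^2=WL$, where the Wronskian
$W=\operatorname{Im}(\bar\ell\ell')$ is constant. Since $s(\pi)=\pi$, it
follows that $W=1$. So $\phi\,\E^{\iC s}$ is a constant multiple of~$\ell$.
\end{proof}

\subsection{The Euler--Lagrange equation}

\begin{proposition}[A test for extremality]\label{prop: test}
An admissible Lagrangian~$L$ satisfies $E(L)=0$ if and only if
$(X_3\log L)''+X_3\log L=0$.
\end{proposition}

\begin{proof}
Put $m=X_3\log\phi=-\frac12X_3\log L$ and $n=X_2\phi$. Since $L=\phi^{-2}$,
\[
\phi^3E(L)=-2(m\phi)'+6m\phi'+2n.
\]
By~\eqref{eq: commute}, $X_3(\phi'')=(m\phi)''+2n'-m\phi$. Applying $X_3$
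to~\eqref{eq: admissible} therefore gives
\[
(m\phi)''+2n'=-3m\phi^{-3}=-3m(\phi''+\phi).
\]
Eliminating~$n'$ yields
\be\label{eq: key}
\bigl(\phi^3E(L)\bigr)'=-3(m\phi)''+6(m\phi')'-3m(\phi''+\phi)
=-3\phi\,(m''+m).
\ee
Thus $E(L)=0$ implies $m''+m=0$. Conversely, if $m''+m=0$, then
$\phi^3E(L)$ is invariant under the flow. However, $\Psi_\pi$ preserves $L$
and~$X_1$ and reverses $X_2$ and~$X_3$, so it changes the sign of
$\phi^3E(L)$. Hence $E(L)=0$.
\end{proof}

\begin{remark}
For a Finsler metric~$L$, the `only if' part is a form of the condition on the
projective factor found by Bucataru and Cre\c{t}u~\cite{BC}. It is the
converse that will produce the new metric.
\end{remark}

\section{Geodesic reversibility}\label{sec: Reversibility}

From now on, assume that $F$ is \emph{geodesically reversible}. This means that
the Finsler metric $\check F(v)=F(-v)$ has the same oriented geodesics as~$F$,
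that is, $E(\check F)=0$. The curvature of $\check F$ at~$v$ is that of $F$
at~$-v$, so $\check F$ is admissible by Proposition~\ref{prop: curvature}.
Write $\check\phi=\check F^{-1/2}$ on~$\Sigma$, and let $s(t)$ denote
$\check F$-arclength along an orbit. By Proposition~\ref{prop: along},
$s(\pi)=\pi$. In other words:
\be\label{eq: halves}
\text{\emph{The reverse of a geodesic segment of $F$-length $\pi$
has $F$-length $\pi$.}}
\ee

\subsection{The volume of $\Sigma$}
The first consequence uses the space of geodesics and its metric, as
in~\cite{Br06}.

\begin{proposition}[Volume]\label{prop: volume}
$\vol(\Sigma)\ge8\pi^2$.
\end{proposition}

\begin{proof}
By~\eqref{eq: halves}, $\alpha^2=\mathrm{id}$, and hence
$\Psi_{2\pi}=\mathrm{id}$. The resulting circle action on~$\Sigma$ is free,
since $\Psi_tu\ne u$ for $0<t\le\pi$ by Proposition~\ref{prop: polar}. Its
quotient is a closed surface~$\Lambda$.

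By~\eqref{eq: rotate}, ${\omega_2}^2+{\omega_3}^2$ and $\omega_3\w\omega_2$
descend to a metric and an area form on~$\Lambda$, and $\Sigma\to\Lambda$ is
the oriented orthonormal frame bundle. Up to sign, $\omega_1$ is a connection
on this bundle whose curvature is the area form. By the Gauss--Bonnet theorem,
the area of~$\Lambda$ is $2\pi|\chi(\Lambda)|$. This is positive and
$\chi(\Lambda)$ is even, so the area is at least~$4\pi$. Finally,
$\vol(\Sigma)$ is $2\pi$ times the area.
\end{proof}

\subsection{The odd part of $F$}

\begin{proposition}[Exactness, cf.~\cite{AP13,AP21}]\label{prop: exact}
There is a smooth function $f:M\to(-\pi/2,\pi/2)$ such that $F-\check F=\d f$.
\end{proposition}

\begin{proof}
The Lagrangian $A=F-\check F$ satisfies the hypotheses of
Proposition~\ref{prop: integral} with $c=0$, so the integral~\eqref{eq: HT}
vanishes for~$A$. Since $A$ is odd, \eqref{eq: Wirtinger} applies to~$H_A$ in
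every fiber, and equality must hold in each. Thus $A$ is a $1$-form on~$M$,
and $\omega_A=\varpi^*A$. Now $\d\omega_A$ is a multiple
of $\omega_1\w\omega_2$ and $E(A)=0$, so $\d A=0$ by~\eqref{eq: dHilbert}.
Hence $A=\d f$ for some~$f$.

Along a unit speed geodesic, $f(t)-f(0)=t-s(t)$. For $0<t\le\pi$, both $t$ and
$s(t)$ lie in $(0,\pi]$, so $|f(t)-f(0)|<\pi$. By
Proposition~\ref{prop: polar}, any two distinct points are joined by such a
segment. Therefore $\max f-\min f<\pi$, and it remains only to add a constant
to~$f$.
\end{proof}

\subsection{An even Lagrangian with the same extremals}
Define
\be\label{eq: R}
G=\frac{\sqrt{F\check F}}{\cos f},\qquad
\kappa=\frac1\pi\int_0^\pi G_t\,\d t,\qquad
R=\frac G\kappa,
\ee
where the function $\kappa$ on~$\Sigma$ is extended to be constant on rays.

\begin{proposition}[Symmetrization]\label{prop: R}
The Lagrangian $R$ is even and admissible, and $E(R)=0$.
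\end{proposition}

\begin{proof}
Along an orbit, $f=t-s+c$ for some constant~$c$, so
\[
1/G=\check\phi\cos f
=(\check\phi\cos s)\cos(t+c)+(\check\phi\sin s)\sin(t+c).
\]
Since $\check\phi\,\E^{\iC s}$ is linear, $1/G$ is quadratic. In particular,
$G$ has period~$\pi$ along each orbit, so $\kappa'=0$. Thus $1/R$ is quadratic
and $\int_0^\pi R_t\,\d t=\pi$. By Proposition~\ref{prop: along}, $R$ is
admissible.

The number $\pi\kappa$ is the $G$-length of any segment of $F$-length~$\pi$
on the given geodesic. Since $G$ is even, \eqref{eq: halves} shows that
$\kappa$ takes the same value on a geodesic and on its reverse. Thus $R$ is even.

Finally, on~$\Sigma$ one has $F=1$ and $X_3f=0$, so
\[
X_3\log R=\tfrac12X_3\log\check F-X_3\log\kappa.
\]
The first term solves $m''+m=0$, by Proposition~\ref{prop: test} applied
to~$\check F$. So does the second: For $k=\log\kappa$, one has $k'=0$, and
\eqref{eq: commute} gives $(X_3k)'=-X_2k$ and $(X_2k)'=X_3k$.
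Proposition~\ref{prop: test}, now applied to~$R$, gives $E(R)=0$.
\end{proof}

\section{Classification}\label{sec: Classification}

It remains to identify~$R$ and to draw the conclusions.

\subsection{Comparison of volumes}

\begin{proposition}[Rigidity]\label{prop: rigid}
$R$ is the norm of a Riemannian metric on~$M$.
\end{proposition}

\begin{proof}
Let $\phi=R^{-1/2}$ and $H=H_R$. Choose $\mu$ so that the region $R\le1$ has
$\mu$-area~$\pi$ in every tangent plane, that is, so that
$\int_0^{2\pi}H^{-2}\,\d\theta=2\pi$. Put $V=\int_M\mu$.

The first claim is that $V\le4\pi$. By Proposition~\ref{prop: polar}
and~\eqref{eq: jacobian}, for each $p\in M$,
\[
V=\int_{\Sigma_p}\Bigl(\int_0^\pi h_t\sin t\,\d t\Bigr)\omega_3.
\]
Integrate this over $p$ with respect to~$\mu$. Since
$\varpi^*\mu\w\omega_3=h\,\Omega$, the inequality of the arithmetic and
geometric means gives
\[
V^2=\int_0^\pi\!\!\int_\Sigma h\,h_t\,\Omega\,\sin t\,\d t
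\le\frac12\int_0^\pi\!\!\int_\Sigma
\Bigl(h^2\frac{\phi^3}{\phi_t^3}+h_t^2\frac{\phi_t^3}{\phi^3}\Bigr)
\Omega\,\sin t\,\d t.
\]
As $\Omega$ is invariant under the flow, the second term in parentheses may be
replaced by $h^2\phi^3/\phi_{-t}^3$. By~\eqref{eq: admissible} and two
integrations by parts,
\[
\int_0^\pi\phi_{\pm t}^{-3}\sin t\,\d t
=\int_0^\pi(\phi''+\phi)_{\pm t}\sin t\,\d t
=\phi+\phi_{\pm\pi}=2\phi.
\]
Therefore $V^2\le2\int_\Sigma h^2\phi^4\,\Omega$. The right-hand side equals
$4\pi V$ by~\eqref{eq: BH}, which proves the claim.

The second claim is that, in every fiber,
\be\label{eq: Santalo}
\int_0^{2\pi}(H^2-H_\theta^2)\,\d\theta\le2\pi,
\ee
with equality only if $R^2$ is a quadratic form there. (For convex~$R$, this is
the planar Blaschke--Santal\'o inequality.) Since $R$ is even, $H$ has
period~$\pi$, so $\psi(\theta)=\int_0^\theta H^{-2}$ satisfies
$\psi(\theta+\pi)=\psi(\theta)+\pi$. Thus \eqref{eq: Wirtinger} applies to
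$Z=H\,\E^{\iC\psi}$. Since $|Z_\theta|^2=H_\theta^2+H^{-2}$, it
gives~\eqref{eq: Santalo}. If equality holds, then $H^2=|Z|^2$ is a quadratic
form in $(\cos\theta,\sin\theta)$.

Now apply Proposition~\ref{prop: volume}, Proposition~\ref{prop: integral}
with $c=1$, the formula~\eqref{eq: HT}, and the two claims:
\[
8\pi^2\le\vol(\Sigma)=\int_\Sigma R\,D(R)\,\Omega\le2\pi V\le8\pi^2.
\]
So equality holds in~\eqref{eq: Santalo} in every fiber, and $R^2$ is a smooth
field of positive definite quadratic forms.
\end{proof}

\subsection{Projective flatness and reversibility}

\begin{theorem}\label{thm: flat}
A geodesically reversible Finsler metric of constant flag curvature on the
$2$-sphere is projectively flat. In fact, some diffeomorphism onto the unit
sphere carries its geodesics to the great circles.
\end{theorem}

\begin{proof}
Scale so that $K\equiv1$. By Propositions \ref{prop: R} and~\ref{prop: rigid},
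$R$ is a Riemannian metric with the same geodesics as~$F$. It is admissible, so
its curvature is~$1$ by Proposition~\ref{prop: curvature}. Hence $(M,R)$ is
isometric to the unit sphere.
\end{proof}

\begin{theorem}\label{thm: reversible}
A reversible Finsler metric of constant flag curvature on the $2$-sphere is a
Riemannian metric of constant positive Gauss curvature.
\end{theorem}

\begin{proof}
Again scale so that $K\equiv1$. Since $\check F=F$, the metric is geodesically
reversible and one may take $f=0$. Then \eqref{eq: R} gives $R=F$.
\end{proof}

\subsection{The explicit form of the metrics}
Although the two theorems do not require it, the description of these metrics
by conics without real points, due to Bryant~\cite{Br97,Br06}, can also be read
off from the construction.

\begin{corollary}\label{cor: explicit}
Let $F$ be geodesically reversible with $K\equiv1$, and identify $(M,R)$ with
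the unit sphere in~$\bbR^3$. There is a real quadratic form~$B$ on~$\bbR^3$
with the following property. If $Q(x)=|x|^2+\iC B(x)$, extended
to~$\bbC^3$, then, for nonzero $y\in T_xM$, the number $F(y)$ is the imaginary
part of the unique root~$z$ of $Q(y-zx)=0$ in the upper half-plane.
\end{corollary}

\begin{proof}
Fix an oriented great circle, lying in a plane~$P$. Let $t$, $s$, and~$\sigma$
be its arclengths for $F$, $\check F$, and~$R$, and let $\phi=R^{-1/2}$. By
Proposition~\ref{prop: along}, $\phi\cos\sigma$ and $\phi\sin\sigma$ form a
basis of the linear functions of~$t$. Hence $\ell_1=\E^{\iC t}/\phi$ and
$\ell_2=\check\phi\,\E^{-\iC s}/\phi$ are restrictions of complex-valued linear
forms on~$P$. By~\eqref{eq: R}, their product is a nonzero constant times
$\E^{\iC f}/\cos f=1+\iC\tan f$.

It follows that the continuous function $B(x)=|x|^2\tan f(x/|x|)$ is a quadratic
form on every plane through the origin. It therefore obeys the parallelogram law,
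and so is a quadratic form on~$\bbR^3$. On~$P$, the form $Q$ is a constant
multiple of $\ell_1\ell_2$. If $y$ is positively tangent to the circle at~$x$,
the roots of $Q(y-zx)=0$ are thus $\ell_j(y)/\ell_j(x)=\d\log\ell_j(y)$. Their
imaginary parts are $\d t(y)=F(y)$ and $-\d s(y)=-\check F(y)$.
\end{proof}

\begin{remark}[The two parameters]
After a real linear change of coordinates,
$Q=\sum_{j=1}^3\E^{\iC\beta_j}x_j^2$. Multiplying $Q$ by a constant does not
change~$F$, so only the differences of the~$\beta_j$ matter. This accounts for
the two parameters in the family of~\cite{Br97}.
\end{remark}

\end{document}
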